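\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\iend}{i_{\mathrm{end}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of the Limit Law for the Minimum Degree\\ in the $d$-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

In the $d$-process, a graph on $n$ vertices grows by one random edge at a time, subject to all degrees staying at most $d$. Hofstad proved that, for fixed $d$, the numbers of steps remaining when the minimum degree first reaches $1,2,\dots,d-1$ converge, after scaling, to independent exponential random variables. We give a short, self-contained proof of this theorem. We generate the process exactly from $n$ independent Poisson clocks, which are slowed or paused to prevent loops and multiple edges. By the Cauchy--Schwarz inequality, the clocks of the unsaturated vertices lose only $o(1)$ time. What remains is a coupon collector calculation.

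\section{Introduction}

Fix an integer $d\ge 2$. The \textit{$d$-process} begins with $n$ isolated vertices. Call a vertex \textit{unsaturated} while its degree is below $d$. Each step joins a uniformly random pair of non-adjacent unsaturated vertices, and the process stops when there is no such pair. By a theorem of Ruci\'nski and Wormald \cite{RW92}, it lasts for $\lfloor dn/2\rfloor$ steps with probability tending to 1 as $n\to\infty$ (we write ``w.h.p.''). Its local limit was found by R\'ath, Sz\H{o}ke, and Warnke \cite{RSW}. Harangi and M\'arton \cite{HM} recently used that limit to show that, for $d\ge31$, the final graph is not contiguous with the uniform random $d$-regular graph.

Ruci\'nski and Wormald asked when the last vertex of a given degree disappears. The case $d=2$ was raised in \cite{RW97} and answered approximately by Telcs, Wormald, and Zhou \cite{TWZ}. Our aim is to reprove the following answer, due to Hofstad.

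\begin{thm}[Hofstad \cite{Hof}]\label{thm:main}
For $0\le \ell\le d-2$, let $T_\ell$ be the first step after which every vertex of the $d$-process has degree greater than $\ell$, and put
$$V_n^{(\ell)}=\frac{(d-1)!\,(dn-2T_\ell)}{\ell!\,(\ln n)^{d-1-\ell}}.$$
As $n\to\infty$, the vector $(V_n^{(0)},\dots,V_n^{(d-2)})$ converges in distribution to a vector of independent exponential random variables, each of mean $1$.
\end{thm}

Hofstad's proof uses the differential equations method with self-correcting martingale estimates, an induction over $d-1$ sub-phases, and a comparison of two distributions on binary strings. Ruci\'nski and Wormald \cite{RW23} obtained the limit law of each single coordinate by a different method, and theirs is the work closest to ours. They treat the vertices as bins, pair up the balls that land in unsaturated bins, and discard the pairs that would form loops or multiple edges. Discarded balls make degrees differ from bin loads. Their analysis therefore bounds the number of such balls and proves a survival estimate for unsaturated vertices. It goes on to compute all factorial moments of the degree counts near the end of the process.

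From \cite{RW23} we take the idea of choosing the ends of edges one at a time from a balls-in-bins process. The new point is that nothing needs to be discarded. We give each vertex a Poisson clock and adjust the \textit{speeds} of the clocks so that every ring becomes an end of an edge. The only error is then a loss of time, and a single inequality bounds this loss for all unsaturated vertices and all relevant steps at once. The bound requires no prior knowledge of the degree distribution.

The other ingredients are known. The Poisson embedding of urn problems is classical (see Holst \cite{Holst}), as is the construction of a Markov chain from Poisson processes run at state-dependent speeds (see Kurtz \cite{Kurtz}). Lemma~\ref{lem:poisson}(b) below is the Poisson form of a coupon collector theorem of Erd\H{o}s and R\'enyi \cite{ER}, in the joint version given by Ilienko \cite[Theorem 2.3]{Il}. The coupon collector analogue of the exponential limit for $\ell=0$ is \cite[Theorem 2.1]{Il}. None of the results cited here is assumed in our proof.

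The proof occupies three sections. Section~\ref{sec:prelim} contains the calculation for independent Poisson processes. Section~\ref{sec:coupling} couples these processes with the $d$-process until about $\sqrt{\ln n}$ steps remain. Section~\ref{sec:final} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d$ is fixed, $n$ is sufficiently large, and $\ell$ ranges over $\{0,\dots,d-2\}$. The vertex set is $[n]$, and $G_i$ is the graph after $i$ steps. If the process stops with a vertex of degree at most $\ell$, we set $T_\ell=\infty$ and $V_n^{(\ell)}=-\infty$. The proof will show that this has probability $o(1)$.

Let $N_1,\dots,N_n$ be independent Poisson processes of rate 1. Here $N_v(t)$ counts the points in $[0,t]$, and $N_v(t)=0$ for $t<0$. Define
$$M(t):=\min_{v}N_v(t)\qquad\text{and}\qquad R(t):=\sum_{v}\max\{d-N_v(t),0\}.$$
These will stand in for the minimum degree of $G_i$ and for $dn-2i$, respectively. Note that $R$ is non-increasing. For fixed $r>0$, let
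$$t(r,\ell):=\ln n+\ell\ln\ln n-\ln(\ell!\,r)\qquad\text{and}\qquad m(r,\ell):=\frac{r\,\ell!}{(d-1)!}(\ln n)^{d-1-\ell}.$$
For $t=t(r,\ell)$ and each fixed $j\ge0$, we have
\begin{equation}\label{eq:poisson}
n\,\PP[N_1(t)=j]=\frac{ne^{-t}t^j}{j!}\sim\frac{r\,\ell!}{j!}(\ln n)^{j-\ell}.
\end{equation}

\begin{lem}\label{lem:poisson}
For fixed $r,r_0,\dots,r_{d-2}>0$:
\begin{enumerate}
\item[(a)] $R(t(r,\ell))/m(r,\ell)\to1$ in probability, for each $\ell$;
\item[(b)] $\PP\big[M(t(r_\ell,\ell))>\ell\text{ for all }\ell\big]\to\exp\{-\sum_\ell r_\ell\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $t=t(r,\ell)$. By (\ref{eq:poisson}), the term $j=d-1$ dominates in $\EE R(t)=\sum_{j<d}(d-j)\,n\,\PP[N_1(t)=j]$, so $\EE R(t)\sim m(r,\ell)\to\infty$. Since $R(t)$ is a sum of independent variables with values in $[0,d]$, its variance is at most $d\,\EE R(t)$. Now apply Chebyshev's inequality.

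(b) Let $t_\ell=t(r_\ell,\ell)$, and let $B_\ell$ be the event that $N_1(t_\ell)\le\ell$. By (\ref{eq:poisson}), $\PP[B_\ell]\sim r_\ell/n$. For $k<\ell$ we have $t_\ell-t_k\to\infty$, so independence of increments gives
$$\PP[B_k\cap B_\ell]\le\PP[B_k]\;\PP[N_1(t_\ell)-N_1(t_k)\le\ell]=o(1/n).$$
Hence $\PP[\bigcup_\ell B_\ell]\sim\frac1n\sum_\ell r_\ell$. The probability in (b) equals $(1-\PP[\bigcup_\ell B_\ell])^n$, and the claim follows.
\end{proof}

\section{Coupling}\label{sec:coupling}

Let $\iend:=\lfloor dn/2-\sqrt{\ln n}\rfloor$. We show that, up to this step, the degrees follow the processes $N_v$ with a vanishing delay.

\begin{thm}\label{thm:coupling}
The graphs $G_0,\dots,G_{\iend}$ of the $d$-process can be defined on the same probability space as $N_1,\dots,N_n$, together with random variables $\sigma_0,\dots,\sigma_{\iend},\Delta\ge0$, so that $\Delta\to0$ in probability and, for all $i\le\iend$ and all $v\in[n]$,
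\begin{equation}\label{eq:sandwich}
\min\{d,N_v(\sigma_i-\Delta)\}\le\deg_{G_i}(v)\le\min\{d,N_v(\sigma_i)\}.
\end{equation}
\end{thm}

We start with some deterministic bounds. For $1\le i\le\iend$, let $U_i$ be the set of unsaturated vertices of $G_{i-1}$. For $v\in U_i$, let $A_i(v)$ be the set of its \textit{available partners}: the vertices of $U_i\setminus\{v\}$ that are not adjacent to $v$ in $G_{i-1}$. Counting degrees gives $d|U_i|\ge dn-2(i-1)$, and an unsaturated vertex has at most $d-1$ neighbors. Therefore
\begin{equation}\label{eq:partners}
|A_i(v)|\ \ge\ |U_i|-d\ \ge\ a_i:=\frac{dn-2i-d^2}{d}.
\end{equation}
The numbers $da_i$ are distinct integers, each at least $2\sqrt{\ln n}-d^2$. So the process cannot stop before step $\iend$, and
\begin{equation}\label{eq:tail}
\sum_{i=1}^{\iend}a_i^{-2}=o(1).
\end{equation}

We now construct the graphs. Give each vertex $v$ a clock, which initially reads 0 and \textit{rings} each time its reading reaches a new point of $N_v$. The clocks are run in rounds and are never reset. In round $h$, the clock of $v$ advances at a constant speed $w_h(v)\in[0,1]$, and the round ends as soon as some clock rings. Let $v_h$ be the owner of that clock, and let $\xi_h$ be the duration of the round. Step $i$ consists of rounds $2i-1$ and $2i$, with speeds
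$$
w_{2i-1}(v):=\begin{cases}|A_i(v)|/|U_i|,&v\in U_i,\\0,&\text{otherwise,}\end{cases}
\qquad
w_{2i}(v):=\begin{cases}1,&v\in A_i(v_{2i-1}),\\0,&\text{otherwise.}\end{cases}
$$
We form $G_i$ by adding the edge $\{v_{2i-1},v_{2i}\}$ to $G_{i-1}$. By (\ref{eq:partners}), the total speed $W_h:=\sum_v w_h(v)$ is at least $a_i$ in both rounds of step $i$.

\begin{lem}\label{lem:law}
The graphs $G_0,\dots,G_{\iend}$ so constructed are distributed as in the $d$-process. Moreover, $\EE\sum_{h\le2\iend}\xi_h^2=o(1)$.
\end{lem}

\begin{proof}
Let $\cF_h$ denote the history $(v_1,\xi_1,\dots,v_h,\xi_h)$. It determines the readings after round $h$ and the speeds in round $h+1$. We claim that, given $\cF_h$, the parts of the processes $N_v$ beyond the current readings are independent Poisson processes of rate 1.

This is clear for $h=0$. Suppose it holds for $h-1$, and condition on $\cF_{h-1}$. The distances $X_v$ from the current readings to the next points are independent exponentials of mean 1. The duration $\xi_h$ is the minimum of $X_v/w_h(v)$ over the running clocks, and these are independent exponentials with rates $w_h(v)$. Thus there is almost surely no tie, and
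\begin{equation}\label{eq:race}
\PP[v_h=v\mid\cF_{h-1}]=\frac{w_h(v)}{W_h},\qquad\EE[\xi_h^2\mid\cF_{h-1}]=\frac{2}{W_h^2}.
\end{equation}
The outcome $(v_h,\xi_h)=(u,x)$ says exactly that $X_u=w_h(u)x$ and that $X_v>w_h(v)x$ for all $v\ne u$. Given this outcome, the excesses $X_v-w_h(v)x$ for $v\neq u$ are again independent exponentials of mean 1, by memorylessness. All later gaps between points are unaffected. This proves the claim, and hence (\ref{eq:race}), for every $h$.

Now let $u\in U_i$ and $v\in A_i(u)$. By (\ref{eq:race}),
$$\PP[v_{2i-1}=u,\ v_{2i}=v\mid\cF_{2i-2}]=\frac{|A_i(u)|}{|U_i|\,W_{2i-1}}\cdot\frac{1}{|A_i(u)|}=\frac{1}{|U_i|\,W_{2i-1}}.$$
This does not depend on $(u,v)$, so the new edge is uniform among the permitted pairs. Finally, (\ref{eq:race}) and (\ref{eq:tail}) give $\EE\sum_h\xi_h^2\le4\sum_ia_i^{-2}=o(1)$.
\end{proof}

The next lemma says that a clock runs at nearly full speed until its vertex is saturated.

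\begin{lem}\label{lem:speed}
If $i\le\iend$ and $v$ is unsaturated in $G_i$, then $\sum_{h\le2i}(1-w_h(v))^2\le d^2+1$.
\end{lem}

\begin{proof}
For every $k\le i$ we have $v\in U_k$, so (\ref{eq:partners}) gives $0\le1-w_{2k-1}(v)\le d/|U_k|\le d/a_k$. By (\ref{eq:tail}), the odd rounds contribute at most 1 in total.

In round $2k$ the clock of $v$ has speed 1, unless $v_{2k-1}$ is $v$ or a neighbor of $v$. In that case the $k$th edge meets the set formed by $v$ and its neighbors in $G_i$. This set has at most $d$ vertices, so at most $d^2$ edges of $G_i$ meet it. Hence the even rounds contribute at most $d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Put
$$\sigma_i:=\sum_{h\le2i}\xi_h\qquad\text{and}\qquad\Delta:=\Big((d^2+1)\sum_{h\le2\iend}\xi_h^2\Big)^{1/2}.$$
By Lemma~\ref{lem:law}, $\EE\Delta^2\to0$, so $\Delta\to0$ in probability.

After step $i$, the clock of $v$ reads $c:=\sum_{h\le2i}w_h(v)\xi_h\le\sigma_i$. Its rings so far correspond one-to-one to the edges at $v$, so $\deg_{G_i}(v)=N_v(c)$. As degrees never exceed $d$, this gives the upper bound in (\ref{eq:sandwich}). The lower bound is trivial if $\deg_{G_i}(v)=d$. Otherwise, Lemma~\ref{lem:speed} and the Cauchy--Schwarz inequality give
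$$\sigma_i-c=\sum_{h\le2i}(1-w_h(v))\,\xi_h\le\Delta,$$
and so $\deg_{G_i}(v)\ge N_v(\sigma_i-\Delta)$.
\end{proof}

\section{Final phase}\label{sec:final}

It remains to locate the time $\sigma_i$ when the number of steps left is of order $(\ln n)^{d-1-\ell}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work in the coupling of Theorem~\ref{thm:coupling}. Fix $\ell$ and $r,\varepsilon>0$, and let
$$t:=t(r,\ell)\qquad\text{and}\qquad i:=\left\lfloor\frac{dn-m(r,\ell)}{2}\right\rfloor.$$
Then $i\le\iend$, because $m(r,\ell)=\Omega(\ln n)$. Also, $V_n^{(\ell)}\ge r$ if and only if $T_\ell\le i$, that is, if and only if all degrees of $G_i$ exceed $\ell$.

Subtracting (\ref{eq:sandwich}) from $d$ and summing over $v$ gives
$$R(\sigma_i)\le dn-2i\le R(\sigma_i-\Delta).$$
On the other hand, $dn-2i\sim m(r,\ell)$, and $t+x=t(re^{-x},\ell)$ for every real $x$. So Lemma~\ref{lem:poisson}(a) shows that w.h.p.
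$$R(t+\varepsilon)<dn-2i<R(t-\varepsilon).$$
Since $R$ is non-increasing, these two displays force $\sigma_i>t-\varepsilon$ and $\sigma_i-\Delta<t+\varepsilon$. W.h.p.\ we also have $\Delta\le\varepsilon$, and then $t-2\varepsilon<\sigma_i-\Delta\le\sigma_i<t+2\varepsilon$. By (\ref{eq:sandwich}) and $\ell<d$, it follows that w.h.p.
$$M(t-2\varepsilon)>\ell\quad\Longrightarrow\quad V_n^{(\ell)}\ge r\quad\Longrightarrow\quad M(t+2\varepsilon)>\ell.$$

Now fix $r_0,\dots,r_{d-2}>0$, and apply this with $r=r_\ell$ for each of the $d-1$ values of $\ell$. Lemma~\ref{lem:poisson}(b), with parameters $r_\ell e^{\pm2\varepsilon}$, yields
$$\exp\Big\{-e^{2\varepsilon}\sum_\ell r_\ell\Big\}-o(1)\ \le\ \PP\big[V_n^{(\ell)}\ge r_\ell\text{ for all }\ell\big]\ \le\ \exp\Big\{-e^{-2\varepsilon}\sum_\ell r_\ell\Big\}+o(1).$$
As $\varepsilon$ is arbitrary, the middle probability tends to $\prod_\ell e^{-r_\ell}$. Taking the $r_\ell$ small shows that w.h.p.\ every $T_\ell$ is finite. By inclusion--exclusion, the probability that $(V_n^{(\ell)})_\ell$ lies in any given box $\prod_\ell[r_\ell,r'_\ell)\subset(0,\infty)^{d-1}$ tends to the corresponding probability for independent exponentials of mean 1. That law is concentrated on $(0,\infty)^{d-1}$, so convergence in distribution follows.
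\end{proof}

\end{document}
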